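\documentclass[aps,pre,onecolumn,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{\bf The Busse Balloon of Stationary Stripes in an Activator-Inhibitor System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary stripes of the planar FitzHugh-Nagumo model with a long-range
inhibitor are tested against perturbations of every wavelength, direction
and frequency. Necessary conditions and sufficient conditions for spectral
stability are proved, and they agree asymptotically outside marginal cases.
The zigzag, Eckhaus and breathing boundaries are obtained in closed form.
Strongly asymmetric stripes have a further oscillatory boundary, governed by
an explicit dispersion relation. The zigzag and Eckhaus criteria of the
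Cross-Newell equation turn out to be exact, whereas its traveling-wave
threshold is always preceded by another instability. Below a critical
asymmetry, stability requires a logarithmically large ratio of diffusion
constants. Above it, stable stripes exist even when the inhibitor diffuses
far more slowly than the activator.
\end{abstract}

\maketitle

\section{Introduction}

Stationary stripes in activator-inhibitor systems can lose stability in
several ways, and these have mostly been examined one at a time. Bending has
been analyzed in variational models~\cite{RW,Mu02,ACC}, and breathing on
bounded intervals~\cite{NM} and in periodic arrays~\cite{OIT,Mu97}. There are
asymptotic thresholds for coarsening~\cite{KEW,MK} and drift~\cite{Os}, and a
rigorous spectral theory for trains of narrow pulses on the line~\cite{RDR}.
Hagberg, Meron and Passot~\cite{HMP} derived a Cross-Newell
equation~\cite{CN} whose coefficients signal the zigzag, Eckhaus and
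traveling-wave instabilities. The first two criteria were extended to
skew-gradient systems in Ref.~\cite{KY}. A phase equation sees only slow long
waves, however, so it cannot show that a stripe is stable. To our knowledge
the set of stable wavenumbers, or Busse balloon, has not been established for
the stripes of Ref.~\cite{HMP}.

Here we determine this set, with proofs, in the limit considered there. The
model is the FitzHugh-Nagumo system on the plane,
\begin{equation}
u_t=u-u^3-v+\nabla^2u\,,\qquad
v_t=\epsilon(u-a_1v-a_0)+\delta\nabla^2v\,.
\label{fhn}
\end{equation}
We fix $a_1>0$ and $|a_0|<1$, a range that includes bistable, excitable and
Turing-unstable media, and take $\mu=\epsilon/\delta$ small. No scaling is
imposed on the period or on $\delta$.

Section~\ref{lin} sets up the eigenvalue problem, Section~\ref{thr} states the
stability boundaries, and Section~\ref{comp} relates them to earlier
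predictions. The appendices contain the proofs.

\section{The Linearized Equations}
\label{lin}

A {\em stripe} of period $L=2h=2\pi/k$ is an even $L$-periodic solution of
\begin{equation}
u''+u-u^3=v\,,\qquad -v''+\mu a_1v=\mu(u-a_0)\,,
\label{stat}
\end{equation}
with $u>0$ on $[0,x_0)$ and $u<0$ on $(x_0,h]$ for some $x_0\in(0,h)$. Let
$(f,g)=\int_0^Lf\bar g\,dx$, with norm $\|\cdot\|$, and let
$\langle\cdot\rangle$ be the average over a period. The phase equation of
Ref.~\cite{HMP} can be written $\tau\theta_t=\nabla\cdot(B\nabla\theta)$,
where $\theta=kx$ for the unperturbed stripe and
\begin{equation}
B=\langle u_\theta^2\rangle(1-Z_0)\,,\qquad
\tau=\langle u_\theta^2\rangle(1-Z_0/\delta)\,,\qquad
Z_0=\frac{\|v'\|^2}{\mu\|u'\|^2}\,.
\end{equation}

A perturbation $(\phi,\psi)(x)e^{\lambda t+i\ell y}$ with
$(\phi,\psi)(x+L)=e^{i\xi}(\phi,\psi)(x)$ satisfies
\begin{equation}
(A+z)\phi+\psi=0\,,\qquad(-\partial_x^2+\mu a_1+\zeta)\psi=\mu\phi\,,
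\label{evp}
\end{equation}
where $A=-\partial_x^2+3u^2-1$, $z=\lambda+\ell^2$ and
$\zeta=\lambda/\delta+\ell^2$. The stripe is {\em stable} if there is no
eigenvalue with $\re\lambda>0$ for any real $\xi$ and $\ell$. Pairing the
first equation with $\phi$ and using the second gives
\begin{equation}
(A\phi,\phi)+z\|\phi\|^2+(a_1+\bar\zeta/\mu)\|\psi\|^2+\|\psi'\|^2/\mu=0\,.
\label{id}
\end{equation}
The imaginary part shows that
\begin{equation}
\|\psi\|^2=\epsilon\|\phi\|^2\qquad\text{if $\lambda$ is not real.}
\label{neutral}
\end{equation}

Eliminating $\psi$ turns Eqs.~(\ref{evp}) into $F(z,\zeta)\phi=0$, where
$F=A+z+\mu(-\partial_x^2+\mu a_1+\zeta)^{-1}$. For $z,\zeta\ge0$ this operator
is self-adjoint and has the saddle form typical of skew-gradient
systems~\cite{Ya}:
\begin{eqnarray}
(F\phi,\phi)&=&\max_\psi\left[Q(\phi,\psi)+z\|\phi\|^2
-\zeta\|\psi\|^2/\mu\right]\,,\label{max}\\
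Q(\phi,\psi)&=&(A\phi,\phi)+2\re(\phi,\psi)-\|\psi'\|^2/\mu-a_1\|\psi\|^2\,.
\nonumber
\end{eqnarray}

\begin{lemma}\label{nec}
For a stable stripe, $F(\lambda+\ell^2,\lambda/\delta+\ell^2)\ge0$ for all
$\lambda\ge0$, $\xi$ and $\ell$. In particular $B\ge0$ and $\tau\ge0$.
\end{lemma}

Indeed, a negative direction persists for some $\lambda>0$. Since $F>0$ for
large $\ell$, this $\lambda$ is an eigenvalue at an intermediate $\ell$. The
last claim follows from $(Fu',u')=(z-Z_0\zeta)\|u'\|^2+O(\zeta^2)$.

Let $U(x)=\tanh(x/\sqrt2)$ and $\sigma=\int U'^2dx=2\sqrt2/3$. We call a
sequence of stripes with $\mu\to0$ {\em layered} if $x_0\to\infty$,
$h-x_0\to\infty$, $\mu L^3$ is bounded, and $|u-U(x_0-x)|+|v|\to0$ uniformly
on $[0,h]$. Appendix~\ref{A} shows that no other stripes need be considered.

\begin{lemma}\label{lay}
Every sequence of stable stripes with $\mu\to0$ is layered. Conversely, if
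$\mu\to0$, $L\to\infty$ and $\mu(1-a_0^2)^2L^3\le144\sigma$, there is a layered
sequence with these periods.
\end{lemma}

\section{Stability Thresholds}
\label{thr}

Put $q^2=a_1+1/2$, $\alpha_\pm=(1\pm a_0)/2$, $m=\alpha_+\alpha_-$ and
$g_\pm=16\sqrt2\,e^{-\sqrt2\alpha_\pm L}$. The up and down domains have widths
close to $\alpha_\pm L$, and $g_\pm$ measure the attraction of the fronts
across them. Three quantities control stability:
\begin{equation}
Z=\frac{\mu m^2L^3}{6\sigma}\,,\qquad
E=\frac1{\mu L}\left(\frac{g_+}{\alpha_-^2}+\frac{g_-}{\alpha_+^2}\right),\qquad
D=\frac2{\sigma q^2}\left(\frac{1-3a_0^2}6L+\frac{g_++g_-}\mu\right).
\end{equation}
The condition in Lemma~\ref{lay} is $Z\le3/2$, and $Z_0/Z\to1$ along layered
sequences.

\begin{theorem}\label{main}
For each $\gamma\in(0,1)$ there are $\mu_0,M>0$ such that the following holds
for all $\mu<\mu_0$, $L>0$ and $\delta>0$.

(a) A stable stripe of period $L$, whose only neutral mode is the translation,
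exists if
\[
Z\le1-\gamma\,,\qquad E\le1-\gamma\,,\qquad
\delta\ge\max\{D+\gamma L,\;MZ\}\,.
\]

(b) If any stripe of period $L$ is stable, then
\[
Z\le1+\gamma\,,\qquad E\le1+\gamma\,,\qquad
\delta\ge\max\{D-\gamma L,\;\tfrac65Z\}\,.
\]
\end{theorem}

Stable periods therefore lie between the Eckhaus period, where $E=1$, and the
zigzag period, where $Z=1$:
\[
L_E\sim\frac{\sqrt2\,\ln(1/\mu)}{1-|a_0|}\,,\qquad
L_Z=\left(\frac{6\sigma}{m^2\mu}\right)^{1/3}.
\]
For $a_0^2<1/3$ the breathing threshold $D$ is of order $L$ in this range and
dominates the terms in $Z$. The whole balloon is then given, up to factors
$1+o(1)$, by $E<1$, $Z<1$ and $\delta>D$. For $a_0=0$ these conditions read
\[
\frac{128\sqrt2}Le^{-L/\sqrt2}<\mu<\frac{64\sqrt2}{L^3}\,,\qquad
q^2\delta>\frac L{2\sqrt2}+\frac{96}\mu e^{-L/\sqrt2}\,.
\]
For every $a_0$, part (b) gives
$\tau\ge[1/6-o(1)]\langle u_\theta^2\rangle$ for stable stripes. Thus the
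traveling-wave threshold $\tau=0$ never touches the balloon.

Using (b), and (a) with $L$ a fixed multiple of $L_E$ slightly larger than
one, we find that the existence of stable stripes changes abruptly at
$a_0^2=1/3$.

\begin{corollary}\label{cor}
Let $\delta_{\min}(\mu)$ be the infimum of the values of $\delta$ that admit a
stable stripe. As $\mu\to0$,
\[
\delta_{\min}\sim\frac{(1-3a_0^2)\ln(1/\mu)}{(2a_1+1)(1-|a_0|)}
\quad\text{if }a_0^2<\tfrac13\,,
\]
while for $a_0^2>1/3$ it lies between two positive multiples of
$\mu\ln^3(1/\mu)$. In particular, for any fixed $\delta>0$ and small
$\epsilon$, stable stripes exist if $a_0^2>1/3$ and do not exist if
$a_0^2<1/3$.
\end{corollary}

At the two stationary boundaries the margin $\gamma$ can be removed by using
the exact coefficient $B$.

\begin{theorem}\label{exact}
Take a layered sequence with $E$ bounded, $\delta\ge D+\gamma L$ and
$\delta/Z\to\infty$. For small $\mu$ the stripe lies on a smooth branch
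parametrized by $k$. It is stable if $B\ge0$ and $d(kB)/dk>0$. It is unstable
if $B<0$ or $d(kB)/dk<0$.
\end{theorem}

For $a_0^2>1/3$ the quantity $D$ can be negative, and Theorem~\ref{main}
leaves the range $\frac65Z\le\delta\le MZ$ undecided. There the inhibitor
diffuses over about one period during an oscillation. Changing the signs of
$u,v,a_0$ and shifting $x$ by $h$ if necessary, we take $a_0>0$. Suppose that
\begin{equation}
\mu\to0\,,\qquad(\delta/Z,\,Z,\,E)\to(T,Z_*,E_*)\,.
\label{regime}
\end{equation}
Introduce the scaled growth rate $s=\lambda L^2/\delta$, the transverse
parameter $r=\ell^2L^2/Z$, and $\kappa^2=s+Z_*r$. The dispersion relation is
\begin{equation}
\det({\sf I}-{\sf N}{\sf R})=0\,,\qquad
{\sf R}=\left[\frac m2-\frac{m^2}{24}(Ts+r)\right]{\sf I}
+\frac{\alpha_+^2E_*}4\begin{pmatrix}1&1\\1&1\end{pmatrix},
\label{disp}
\end{equation}
where
\[
{\sf N}=\kappa\begin{pmatrix}
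\coth\alpha_+\kappa+\coth\alpha_-\kappa&
-\csch\alpha_-\kappa-e^{-i\xi}\csch\alpha_+\kappa\\
-\csch\alpha_-\kappa-e^{i\xi}\csch\alpha_+\kappa&
\coth\alpha_+\kappa+\coth\alpha_-\kappa\end{pmatrix}
\]
is analytic in $\kappa^2$ for $\re\kappa^2\ge0$.

\begin{theorem}\label{fine}
Assume~(\ref{regime}) with $a_0>0$, $1<T<\infty$ and $Z_*,E_*<1$. If
Eq.~(\ref{disp}) has a root with $\re s>0$ for some $|\xi|\le\pi$ and $r\ge0$,
then for small $\mu$ no stripe of period $L$ is stable. If its only root with
$\re s\ge0$ is $s=0$ at $\xi=r=0$, then for small $\mu$ there is a stable
stripe of period $L$.
\end{theorem}

The factor $6/5$ in Theorem~\ref{main} comes from a root of Eq.~(\ref{disp})
with $\xi=\pi$. In this mode each narrow domain swings as a whole, in
antiphase with its neighbors.

\section{Comparisons with Earlier Results}
\label{comp}

For $a_0=0$ and $k\gg\sqrt\mu$, the formulas of Ref.~\cite{HMP} reduce to
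$B\propto1-Z$ and $\tau\propto1-Z/\delta$. They omit the attraction $g_\pm$,
which is why the Eckhaus point had to be located numerically there. It is
given by $E=1$. That paper also predicts that for $\delta<1$ stable stripes
give way to traveling waves at $\tau=0$. Theorem~\ref{main} excludes this for
small $\mu$. The simulations in Ref.~\cite{HMP} have $\mu\ge0.005$, where
$\ln(1/\mu)$ is moderate, so their stable stripes at $\delta=2$ do not
conflict with Corollary~\ref{cor}.

The closest earlier work on oscillations is Muratov's formal averaging of
one-dimensional interface equations~\cite{Mu97}. His Eqs.~(32) and~(34)
correspond to the first term of $D$ and to the window $a_0^2<1/3$, and he
noted that breathing then precedes drift. Theorem~\ref{main} proves this
threshold for Eqs.~(\ref{fhn}), includes the attraction of fronts, and shows
that no other planar mode intervenes. Outside the window the averaged
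equations give no threshold, and Ref.~\cite{Mu97} estimates that stability is
lost at $\delta$ of order one. We find that it persists down to $\delta$ of
order $Z$, which can be as small as $\mu\ln^3(1/\mu)$. Oscillation and drift
then occur on the same scale, and Eq.~(\ref{disp}) is needed to order them.

The boundary $Z=1$ corresponds to the known marginal stability of lamellae at
their optimal period~\cite{RW,Mu02}. Thresholds set by exponentially small
tails were computed for mesa patterns on an interval in Refs.~\cite{KEW,MK}.
For these two boundaries the new point is that, together with the oscillatory
ones, they are proved to account for all instabilities on the plane.

\section{Conclusion}

The phase equation gives the two stationary edges of the balloon exactly. The
remaining edge is oscillatory and is not visible to it. Our results concern
spectral stability of symmetric patterns with two fronts per period, and the
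constants $\mu_0$ and $M$ are not explicit. They do not settle the marginal
cases in which Eq.~(\ref{disp}) has nonzero imaginary roots, or in which
$D=o(L)$ and $Z\ll\delta\ll L$, as happens at $a_0^2=1/3$. We have also not
determined which $\xi$ first becomes unstable in Eq.~(\ref{disp}).

\appendix
\section{The Stationary Solution}
\label{A}

All proofs are by sequences with $\mu\to0$. We pass to subsequences freely,
and $C$ denotes positive constants independent of $\mu$.

For periodic solutions of Eqs.~(\ref{stat}) the maximum principle gives
$\|v\|_\infty\le(\|u\|_\infty+1)/a_1$ and
$\|u\|_\infty^3-\|u\|_\infty\le\|v\|_\infty$. Hence $u,u',u'',v$ are bounded,
$v''=O(\mu)$, and $v'=O(\sqrt\mu)$ by interpolation. Translates of $u$
therefore converge locally to bounded solutions of $u''+u-u^3=\bar v$ with
$\bar v$ constant. We call these local limits.

\subsection{Stable stripes are layered}

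By Lemma~\ref{nec} and the Bloch decomposition, $F(\ell^2,\ell^2)\ge0$ on the
whole line. Taking $\ell^2=\sqrt\mu$ gives $A\ge-2\sqrt\mu$, so $A\ge0$ for
every local limit. This excludes nonconstant periodic and homoclinic limits:
$u'$, restricted to a nodal interval and extended by zero, would minimize the
form of $A$ although it has a corner. A monotone connection requires
$\bar v=0$. So each local limit is a constant with $3u^2\ge1$, or a translate
of $\pm U$.

At $x_0$ the limit must be a front. Thus $v(x_0)\to0$, and $x_0$ and $h-x_0$
tend to infinity. At points of $[0,h]$ within $o(\mu^{-1/2})$ of $x_0$ we have
$v\to0$. There $u-U(x_0-x)\to0$ uniformly, since $u$ has no other zero. It
remains to bound $\mu L^3$.

Suppose $\mu L^3\to\infty$. By symmetry we may assume $x_0\ge h/2$. Choose
$\rho\le x_0$ with $\mu^{-1/3}\ll\rho\ll\mu^{-1/2}$. Then $v'(x_0-\rho)\le0$.
Otherwise let $x_*$ be the last zero of $v'$ in $[0,x_0-\rho)$, so that
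$v''(x_*)\ge0$ and $v(x_*)\le o(1)$. The local limit at $x_*$ is a positive
constant with $u-u^3\le0$, hence $u\ge1$. This gives
$v''(x_*)/\mu\le a_0-1+o(1)<0$, a contradiction. Integrating $v''$ from
$x_0-\rho$ to $x_0$ now yields $V:=-v'(x_0)\ge\mu\rho/C\gg\mu^{2/3}$.

Let $R=\mu^{-1/4}$. For $|x-x_0|\le3R$ we have $v'=-V[1+o(1)]$, so this window
lies in $(0,h)$. The maximum principle for $Au'=-v'$ gives
$|u'|\le C(e^{-|x-x_0|}+V)$ for $|x-x_0|\le2R$. Let $\phi=\chi u'$, where the
cutoff $\chi$ is supported there and equals one for $|x-x_0|\le R$. Since
$VR\to0$, $\phi$ is bounded in $L^1$ and $L^2$, and
\[
\int\phi A\phi=\int\chi'^2u'^2-\int\chi^2u'v'=-2V[1+o(1)]\,.
\]
The rest of the form of $F(\ell^2,\ell^2)$ is at most
$\ell^2\int\phi^2+\mu\|\phi\|_1^2/(2\ell)$, which is $O(\mu^{2/3})$ for
$\ell=\mu^{1/3}$. This contradicts $F\ge0$.

\subsection{Existence}

Let $W=(1-u^2)^2/4$, and let $K=\mu(-\partial_x^2+\mu a_1)^{-1}$ with Neumann
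conditions on $(0,h)$. The coercive functional
\[
{\cal E}(u)=\int_0^h\left[\tfrac12u'^2+W+\tfrac12(u-a_0)K(u-a_0)\right]dx
\]
has a minimizer in $H^1$. With $v=K(u-a_0)$, its even periodic extension
solves Eqs.~(\ref{stat}). For the trial function $U(\alpha_+h-x)$, the
integral of $u-a_0$ is $o(1)$, and its primitive is a tent of height $mL$ up
to $O(1)$. Hence
${\cal E}\le\sigma+\mu m^2L^3/12+o(1)\le7\sigma/4+o(1)$.

The nonlocal term equals $\frac12\int(v'^2/\mu+a_1v^2)$, so
$\|v\|_\infty\le C(h^{-1/2}+\sqrt{\mu h})\to0$ and
$\langle u\rangle\to a_0$. Since $\int W$ is bounded and $|a_0|<1$, $u$ has a
zero. Local limits have finite energy, so they are $\pm1$ or translates of
$\pm U$. Each zero is thus far from the ends and from other zeros, and costs
energy $\sigma-o(1)$. There is therefore exactly one zero. After replacing $x$
by $h-x$ if necessary, the sequence is layered. This proves Lemma~\ref{lay}.

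\subsection{Estimates}

Consider any layered sequence, and note that $\mu L^2\to0$ and $v'=O(\mu L)$.
The maximum principle, applied away from the front, gives on $[0,h]$
\[
|u-{\rm sign}(x_0-x)|\le C(e^{-|x-x_0|}+\|v\|_\infty)\,,\qquad
|u'|\le C(e^{-|x-x_0|}+\mu L)\,.
\]
Hence $u'+U'(x_0-x)\to0$ in $L^1(0,h)$ and $L^2(0,h)$. The identity
$\int_0^hvu'=W(u(0))-W(u(h))$, with $v=v(x_0)+O(\mu L^2)$, gives
$\|v\|_\infty\le C(\mu L^2+e^{-x_0}+e^{x_0-h})$. From
$\int(u-a_0)=a_1\int v$ we obtain first $x_0/h\to\alpha_+$ and then, by
dominated convergence, $x_0=\alpha_+h+o(1)+O(\mu L^3)$.

Integration gives $v'=-2\mu\min\{\alpha_-x,\alpha_+(h-x)\}+o(\mu L)$. Denote
the domain centers by $x_+=0$ and $x_-=h$. Then
\begin{equation}
\sigma_0:=\int_0^hu'^2\to\sigma\,,\quad
J:=\int_0^hu'v'\sim2m\mu L\,,\quad Z_0\sim Z\,,\quad
b_\pm:=\frac{v''(x_\pm)}\mu\to\mp2\alpha_\mp\,.
\end{equation}
We also need
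\begin{equation}
u''(x_\pm)^2/(2\sqrt2)=g_\pm+o(g_\pm+\mu)\,.
\label{tail}
\end{equation}
By symmetry it suffices to treat $x_+$. Fix a large $R$ and put $x_R=x_0-R$.
Let $AG=AH=0$, with $G(0)=0$, $G'(0)=1$, $H(0)=1$ and $H(x_R)=0$. By
comparison, $G\ge\sinh x$ and $0\le H\le e^{-x}$ on $[0,x_R]$. Since
$|v'|\le C\mu x$, Green's formula for $Au'=-v'$ gives
\[
u''(0)=\frac{u'(x_R)}{G(x_R)}-\int_0^{x_R}Hv'=\frac{u'(x_R)}{G(x_R)}+O(\mu)\,.
\]
If $L\ge\ln^2\mu$, then $u''(0)=O(\mu)$ and $g_+=o(\mu)$, as required.
Otherwise $\mu L^3\to0$, and $\int_0^{x_R}|u^2-1|\le Ce^{-R}+o(1)$. Up to
factors $1+O(e^{-R})+o(1)$, Gronwall's inequality gives
$G(x_R)=e^{\sqrt2x_R}/(2\sqrt2)$, while $u'(x_R)=-2\sqrt2e^{-\sqrt2R}$. As $R$
is arbitrary, $u''(0)=-8e^{-\sqrt2\alpha_+h}[1+o(1)]+O(\mu)$. This
proves~(\ref{tail}).

\section{The Front Modes}
\label{B}

We separate front displacements from a coercive remainder, as in
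Refs.~\cite{NF,CP}. To keep the errors proportional to the strain of the
pattern, we use pieces of the exact translation mode. Let $c$ equal $c_1$ on
$(0,h)$ and $c_2$ on $(h,L)$, extended by the Bloch condition. Its jumps at
$x_\pm$ are $d_+=c_1-e^{-i\xi}c_2$ and $d_-=c_2-c_1$. The functions $cu'$ and
$cv'$ are continuous, because $u'=v'=0$ at $x_\pm$. Write
\[
\phi=cu'+w\,,\qquad\int_0^hwu'=\int_h^Lwu'=0\,,
\]
and call such $w$ admissible. Then $\|\phi\|^2=\sigma_0|c|^2+\|w\|^2$, where
$|c|^2=|c_1|^2+|c_2|^2$. Differentiating Eqs.~(\ref{stat}) and integrating by
parts on each half period, we get the exact identities
\begin{eqnarray}
(A\phi,\phi)&=&(Aw,w)-J|c|^2-2\re(cv',w)
-2\re\sum_\pm d_\pm u''(x_\pm)\bar w(x_\pm)\,,\label{Aid}\\
Q(\phi,cv'+\eta)&=&Q(w,\eta)-2\re\sum_\pm d_\pm
\left[u''(x_\pm)\bar w(x_\pm)-b_\pm\bar\eta(x_\pm)\right]\,.\label{Qid}
\end{eqnarray}

Uniformly in $\xi$, admissible functions satisfy
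\begin{equation}
(Aw,w)\ge[1-o(1)]\|w\|^2\,,\qquad
(Aw,w)\ge[2\sqrt2-o(1)]\sum_\pm|w(x_\pm)|^2\,.
\label{coer}
\end{equation}
To see this take $\chi_0^2+\chi_1^2=1$, with $\chi_0=1$ within $R$ of the
fronts and $\chi_0=0$ beyond $2R$. Then
$(Aw,w)=\sum_j(A\chi_jw,\chi_jw)+O(R^{-2})\|w\|^2$. The operator
$-\partial_x^2+3U^2-1$ has kernel $U'$ and is at least $3/2$ on its
complement, and $\chi_0w$ is almost orthogonal to $U'$ at each front. On the
support of $\chi_1$ the potential is almost $2$, and
$\int(|f'|^2+2|f|^2)\ge2\sqrt2\|f\|_\infty^2$ on the line. Letting $\mu\to0$
and then $R\to\infty$ proves~(\ref{coer}). The second bound is asymptotically
attained by combinations of $e^{-\sqrt2|x-x_\pm|}$, cut off and projected onto
the admissible space.

For given $c$, let $\phi_c=cu'+w_c$ minimize $(A\phi,\phi)$. Put
$\Lambda=\mu L+g_++g_-$, and note that $\|cv'\|^2=o(\mu L)|c|^2$.
Equations~(\ref{tail}), (\ref{Aid}) and~(\ref{coer}) give
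$\|w_c\|^2\le C\Lambda|c|^2$ and
\begin{equation}
(A\phi,\phi)\ge\tfrac12\|w\|^2-C\Lambda|c|^2\,,\qquad
(A\phi_c,\phi_c)=-n^*{\sf S}n+o(\Lambda)|c|^2\,.
\label{red}
\end{equation}
Here $n=(-c_1,c_2)$, and the Hermitian matrix ${\sf S}$ is defined by
\[
n^*{\sf S}n=2m\mu L|n|^2+g_+|n_1+e^{-i\xi}n_2|^2+g_-|n_1+n_2|^2\,.
\]

\begin{lemma}\label{mode}
Let $E$ be bounded, and let $(\phi,\psi)\ne0$ solve Eqs.~(\ref{evp}) with
$\re z,\re\zeta\ge0$. Then $n\ne0$, and we normalize $|n|^2=2$. The quantities
$\|w\|^2$, $\re z$, $\|\psi\|^2$, $\|\psi'\|^2/\mu$ and the oscillation of
$\psi$ on $[0,L]$ are $O(\mu L)$. Up to $o(1)$ in $L^1$ and $L^2$, $\phi$
consists of the bumps $n_jU'$ at the two fronts. With
$\hat\psi=(\psi(x_0),\psi(L-x_0))$,
\begin{eqnarray}
\sigma zn-{\sf S}n+2\hat\psi&=&o(\mu L+|z|+\|\psi\|_\infty)\,,\label{front}\\
\re z\,\|\phi\|^2+(q^2+\re\zeta/\mu)\|\psi\|^2+\|\psi'\|^2/\mu
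&=&n^*{\sf S}n+o(\mu L)\,.\label{bal}
\end{eqnarray}
\end{lemma}

{\em Proof.} Now $\Lambda=O(\mu L)$. The bounds follow from~(\ref{red}) and
the real part of~(\ref{id}), since the oscillation is at most
$\sqrt L\|\psi'\|$ and $\|w\|_1\le\sqrt L\|w\|\to0$. Pairing the first of
Eqs.~(\ref{evp}) with $\phi_{\tilde c}$, and using
$(A\phi,\phi_{\tilde c})=(A\phi_c,\phi_{\tilde c})$, gives~(\ref{front}). In
particular $z\to0$.

Let $w_1=w-w_c$, so that $(A\phi,\phi)=(A\phi_c,\phi_c)+(Aw_1,w_1)$. Because
$\|\psi-\psi(0)\|^2=O(\mu^2L^3)=o(\mu L)$, admissible $\tilde w$ satisfy
\[
(Aw_1,\tilde w)=-(\psi+zw,\tilde w)
=-\psi(0)(1,\tilde w)+o(\sqrt{\mu L})\|\tilde w\|\,.
\]
Let $w_0$ be the constant $1/2$, cut off within unit distance of $0$ and $L$
and projected onto the admissible space. The potential tends to $2$ away from
the fronts, so
$(Aw_0,\tilde w)=(1,\tilde w)+o(\sqrt L)(A\tilde w,\tilde w)^{1/2}$. Hence
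$w_1=-\psi(0)w_0+o(\sqrt{\mu L})$ in the norm defined by $A$, and
$(Aw_1,w_1)=\frac12\|\psi\|^2+o(\mu L)$. Substitution in~(\ref{id})
gives~(\ref{bal}). \hfill$\square$

\section{Calculation of the Eckhaus and Zigzag Thresholds}
\label{C}

Lemmas~\ref{nec} and~\ref{lay} already give $Z\le1+o(1)$ for stable stripes.
We write $F_\xi$ for $F(0,0)$ with Bloch parameter $\xi$.

\subsection{The threshold $E=1$}

Suppose $E\ge1+\gamma$ and fix a small $\xi>0$. The jumps can then be chosen
freely, and we take $b_+d_+=1$, $b_-d_-=-e^{i\xi/2}$. For any $\eta$ put
$P=\eta(0)-e^{-i\xi/2}\eta(h)$. Then
\[
h\|\eta'\|^2\ge|\eta(0)-\eta(h)|^2+|\eta(h)-e^{i\xi}\eta(0)|^2
\ge[1+\cos(\xi/2)]\,|P|^2\,,
\]
and $\|\eta\|_\infty^2\le C_\xi L\|\eta'\|^2$. For $w$ take the exponentials
described after~(\ref{coer}), with amplitudes $d_\pm u''(x_\pm)/(2\sqrt2)$, so
that $\|w\|_1\to0$. The terms of~(\ref{Qid}) linear in $\eta$ are
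$2\re P+2\re(w,\eta)$. Maximizing over $\eta$ and using~(\ref{tail}),
\[
(F_\xi\phi,\phi)\le\frac{\mu L}4
\left[\frac2{1+\cos(\xi/2)}-E+o(E)\right]<0\,.
\]
The stripe is unstable by Lemma~\ref{nec}.

Suppose instead $E\le1-\gamma$, with $\xi$ arbitrary. Put $p_\pm=g_\pm+\mu$
and $I=\sum p_\pm|d_\pm|^2$. Take $\eta$ linear on each half period, with
$\eta(x_\pm)=p_\pm d_\pm/b_\pm$. Then $\|\eta\|^2=o(I)$, and by Cauchy-Schwarz
\[
\frac{\|\eta'\|^2}\mu\le\frac4{\mu L}\Big(\sum_\pm|\eta(x_\pm)|\Big)^2
\le\frac{4I}{\mu L}\sum_\pm\frac{p_\pm}{b_\pm^2}=[E+o(1)]I\,.
\]
In~(\ref{Qid}) the terms with $b_\pm$ equal $2I$. By~(\ref{tail})
and~(\ref{coer}), those with $u''$ are bounded in modulus by
$(1-\gamma/3)(Aw,w)+[1+\gamma/2+o(1)]I$. Therefore
\begin{equation}
Q(\phi,cv'+\eta)\ge\frac\gamma4(\|w\|^2+I)\,.
\label{pos}
\end{equation}
So $F_\xi\ge0$, and the only null vector is $u'$ at $\xi=0$.

\subsection{The exact Eckhaus criterion}
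\label{C2}

Let $E$ be bounded, and first take $\xi=0$. For odd $\phi$ we have $d_\pm=0$,
so $(F_0\phi,\phi)\ge(Aw,w)$ by~(\ref{Qid}). On even functions $F_0>0$.
Otherwise~(\ref{red}) would give $\|w\|_1=o(|c|)$ and $|\int\phi|\ge|c|$, and
the mean of $\phi$ alone would contribute $|c|^2/(a_1L)\gg\mu L|c|^2$ to the
form. Thus $F_0\ge0$ with simple kernel $u'$. The implicit function theorem in
the even class gives a smooth branch ${\bf u}(\theta;k)=(u,v)$.

The long-wave expansion is that of Refs.~\cite{HMP,KY}. The operator of the
form $Q$ is ${\cal L}=-k^2\Sigma\partial_\theta^2+{\cal V}(\theta)$, with
$\Sigma={\rm diag}(1,-1/\mu)$ and ${\cal V}$ symmetric. It satisfies
${\cal L}{\bf u}_\theta=0$ and
${\cal L}{\bf u}_k=2k\Sigma{\bf u}_{\theta\theta}$. With $\beta=\xi/2\pi$,
\[
e^{-i\beta\theta}{\cal L}\,e^{i\beta\theta}({\bf u}_\theta+i\beta k{\bf u}_k)
=\beta^2k^2\Sigma({\bf u}_\theta+2k{\bf u}_{k\theta})+O(\beta^3)\,.
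\]
Projection on ${\bf u}_\theta$ shows that the lowest eigenvalue of $F_\xi$ is
$\beta^2k^2\langle u_\theta^2\rangle^{-1}d(kB)/dk+O(\beta^3)$. Hence
$d(kB)/dk<0$ implies instability.

If $d(kB)/dk>0$, then $F_\xi>0$ for small $\xi\ne0$. We extend this to all
$\xi$ by counting Floquet multipliers, in the spirit of Ref.~\cite{RS}. The
monodromy matrix ${\cal M}$ of ${\cal L}$ is real, symplectic and $4\times4$.
So $\Delta(\xi)=e^{-2i\xi}\det({\cal M}-e^{i\xi})$ is a real quadratic in
$\cos\xi$ with leading coefficient $4$, and it vanishes exactly when $F_\xi$
has a kernel.

Moreover $F_\xi>0$ implies $\Delta(\xi)>0$. Indeed, raise the potential
$3u^2-1$ linearly to a large constant. This keeps $F_\xi$ positive, and at the
end all multipliers are positive and differ from one, so that $\Delta>0$. If
$\xi_*\in(0,\pi]$ were the first value with a kernel, then
$\Delta=4(\cos\xi-1)(\cos\xi-\cos\xi_*)$ would be negative on $(0,\xi_*)$,
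where $F_\xi>0$. Hence $F_\xi\ge0$ for all $\xi$.

\subsection{Transverse modes and real growth rates}

Assume that $E$ is bounded, $F_\xi\ge0$ for all $\xi$, $Z_0\le1$ and
$\delta/Z\to\infty$. We show that
\begin{equation}
F(z,\zeta)>0\qquad\text{for }\lambda\ge0\,,\quad(\lambda,\ell)\ne(0,0)\,.
\label{real}
\end{equation}

First let $L\le\ln^2\mu$, so that $Z\to0$. Let $\nu(\rho)$ be the lowest
eigenvalue of $F(\rho z,\rho\zeta)$ for $0\le\rho\le1$. At a zero of $\nu$,
Lemma~\ref{mode} gives $\rho z=O(\mu L)$, and then $\|\psi\|_\infty=O(\mu L)$
by~(\ref{front}). Every null vector thus has $\|\psi\|^2/\mu\le CZ\|\phi\|^2$,
so
\begin{equation}
z\|\phi\|^2-\zeta\|\psi\|^2/\mu>0\,.
\label{slope}
\end{equation}
The left side is the derivative of the form with respect to $\rho$. Hence
$\nu$ can cross zero only upward, and $\nu(0)\ge0$ implies $\nu(1)>0$.

Now let $L\ge\ln^2\mu$, so that $E\to0$ and $p_\pm\sim\mu$. In~(\ref{max})
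take $\psi=(1-\rho)cv'+\eta$, with $\eta$ as in~(\ref{pos}) and $0<\rho\le1$.
We have $(\eta',cv'')=0$, because $\eta'$ is constant on each half period.
Also $\|cv''\|^2/\mu\le C\mu L|c|^2$ and $\|cv'\|^2=o(\mu L)|c|^2$.
From~(\ref{Qid}) and~(\ref{pos}),
\[
Q(\phi,\psi)\ge(\|w\|^2+\mu|d|^2)/C-C\rho^2\mu L|c|^2\,.
\]
Convexity gives
$\|\psi\|^2/\mu\le(1-\rho)\sigma_0Z_0|c|^2+C\mu L|d|^2/\rho$. Since
$z\ge Z_0\zeta$ and $\sigma_0Z_0\ge\mu L^3/C$,
\[
(F\phi,\phi)\ge\frac{\|w\|^2+\mu|d|^2}C
+\rho\mu L\left(\frac{\zeta L^2}C-C\rho\right)|c|^2
-\frac{C\zeta\mu L}\rho|d|^2\,.
\]
Choose $\rho=\rho_0\min\{1,\zeta L^2\}$ with $\rho_0$ small and fixed. The
second term is then at least $\rho\zeta\mu L^3|c|^2/(2C)$. If $\zeta L^2\le1$,
the last term is $O(\mu/L)|d|^2$ and the first absorbs it. Otherwise it is
$O(\zeta\mu L)|c|^2$ and the second absorbs it. This proves~(\ref{real}).

\section{Calculation of the Breathing Threshold}
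\label{D}

Here $E$ is bounded. Put $X=x/L$; the fronts tend to $X_1=\alpha_+/2$ and
$X_2=1-\alpha_+/2$. Let $\Pi(X)$ be the periodic sawtooth of mean zero with
slope $4$ and jumps $-2$ at $X_1,X_2$. It runs from $-2\alpha_\pm$ to
$2\alpha_\pm$ across the two domains, so
$\int_0^1\Pi^2=\frac43(\alpha_+^3+\alpha_-^3)=\frac43-4m$. If $n\to(1,1)$ and
$\xi\to0$, it follows that
\begin{equation}
n^*{\sf S}n-\mu L\int_0^1\Pi^2=2\sigma q^2\mu D+o(\mu L)\,.
\label{Did}
\end{equation}

{\em Sufficiency.} Let $\delta/Z\to\infty$, and suppose there is a nonreal
eigenvalue with $\re\lambda\ge0$. By~(\ref{neutral}),
$\|\psi\|^2\sim2\sigma\mu\delta$, so $\|\psi\|_\infty\gg\mu L$.
Lemma~\ref{mode} then gives $\psi=\psi(0)[1+o(1)]$ on $[0,L]$, and hence
$\xi\to0$. Equation~(\ref{front}) reduces to
$\sigma zn_j+2\psi(0)=o(|z|+|\psi(0)|)$. So $n\to(1,1)$ after multiplication
by a phase.

The function $\Psi(X)=\psi'(LX)/\mu$ is bounded in $L^2(0,1)$, since
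$\|\psi'\|^2/\mu=\mu L\int|\Psi|^2$. By the second of Eqs.~(\ref{evp}),
\[
\Psi(X)=\Psi(0)-\int_0^{LX}\phi\,dx+\Gamma[X+o(1)]\,,\qquad
\Gamma=(a_1+\zeta/\mu)L\psi(0)\,.
\]
Thus $\Psi(0)$ and $\Gamma$ are bounded, and $\Psi(1)=e^{i\xi}\Psi(0)$ forces
$\Gamma\to4$. So $\Psi$ tends in $L^2$ to $\Pi$ plus a constant, and
$\int|\Psi|^2\ge\int\Pi^2-o(1)$. Now~(\ref{bal}) and~(\ref{Did}) give
$\delta\le D+o(L)$. No such eigenvalue exists if $\delta\ge D+\gamma L$.

With Lemma~\ref{nec} and Appendix~\ref{C}, this proves Theorem~\ref{exact}. It
also proves Theorem~\ref{main}(a): a sequence of counterexamples with
$\mu\to0$ and $M\to\infty$ is ruled out by the stripes of Lemma~\ref{lay}.

{\em Necessity.} Take a stable stripe. Keep it and $\mu$ fixed, replace
$\delta$ by $\delta'\in(0,\delta]$, and consider even perturbations with
$\xi=\ell=0$. For $\phi=cu'$ with $c=(-1,1)$ we have $(A\phi,\phi)=-2J<0$. The
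nonlocal part of $F(\lambda,\lambda/\delta')$ has norm at most
$\mu\delta'/\lambda$. So $F$ has a negative direction for a small $\lambda>0$
and small $\delta'$, while $F>0$ for large $\lambda$. Hence there is a
positive eigenvalue for small $\delta'$.

The eigenvalues are continuous in $\delta'$, and those with $\re\lambda\ge0$
are locally bounded. None is zero, by Appendix~\ref{C2}, and none is unstable
at $\delta'=\delta$. Some $\delta'\le\delta$ therefore has a nonzero imaginary
eigenvalue. By parity we may take $n=(1,1)$. Fourier series give
$\|\psi'\|\le\mu\|\Phi\|$, where $\Phi$ is the primitive of
$\langle\phi\rangle-\phi$ with mean zero, and $\Phi(LX)\to\Pi$ in $L^2(0,1)$.
Since $\re z=\re\zeta=0$, Eqs.~(\ref{neutral}), (\ref{bal}) and~(\ref{Did})
give $\delta\ge\delta'\ge D-o(L)$.

\section{The Dispersion Relation}
\label{E}

Take a layered sequence satisfying~(\ref{regime}), with $a_0>0$, finite limits
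and $T>0$. Then $g_+=o(\mu L)$ and $g_-/(\mu L)\to\alpha_+^2E_*$. For bounded
$s$ and $r$,
\[
({\sf S}-\sigma z)/(4\mu L)\to{\sf R}\,,\qquad
(\zeta+\mu a_1)L^2\to\kappa^2\,.
\]
Solving between the points $X_j$ shows that any Bloch solution of
\begin{equation}
-Y''+\kappa^2Y=\sum_jn_j\,\delta_{X_j}\,,
\label{Y}
\end{equation}
where $\delta_{X_j}$ are unit point masses, has $n={\sf N}\hat Y$ with
$\hat Y=(Y(X_1),Y(X_2))$.

\subsection{Instability}

Let $s_0$ be a root of Eq.~(\ref{disp}) with $\re s_0>0$, and fix its $\xi$
and $r$. For $s$ near $s_0$, the kernel of the nonlocal part of $F$, divided
by $\mu L$, converges uniformly to the Green's function of~(\ref{Y}). This
part has norm $O(\mu L^2)$, so $F$ is coercive on admissible functions. Their
coupling to $\phi_c$ is $O(\mu L^{3/2})$, so eliminating them changes the form
on the $\phi_c$ by $O(\mu^2L^3)=o(\mu L)$.

What remains is a $2\times2$ matrix acting on $n$. It is analytic in $s$ and
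equals $4\mu L[{\sf N}^{-1}-{\sf R}+o(1)]$ uniformly. The limiting determinant
is not identically zero, because ${\sf R}$ grows as $s\to+\infty$ while
${\sf N}^{-1}$ stays bounded. Hurwitz's theorem gives an eigenvalue with
$\re\lambda>0$. By Lemma~\ref{lay}, this proves the first half of
Theorem~\ref{fine}.

\subsection{Stability}

Assume the hypotheses of the second half, and take eigenmodes with
$\re\lambda\ge0$. If $\lambda$ is real, $z=O(\mu L)$ by Lemma~\ref{mode}. If
not, $\|\psi\|_\infty=O(\mu L)$ by~(\ref{neutral}) and the bound on the
oscillation. By~(\ref{front}) both bounds hold in either case. Thus $s$ and
$r$ are bounded, and $Y=\psi(LX)/(2\mu L)$ is bounded in $H^1(0,1)$.

In the limit $Y$ solves~(\ref{Y}), and $\hat Y={\sf R}n$ by~(\ref{front}). So
Eq.~(\ref{disp}) holds, which forces $s=r=\xi=0$. Then $n_1=-n_2$, and $Y$ is
piecewise linear with $\hat Y=mn/2$. Hence $\int|Y|^2=m^2/12$, that is,
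$\|\psi\|^2/\mu\sim Z\|\phi\|^2$.

For nonreal $\lambda$ this contradicts~(\ref{neutral}), since $T>1$. For real
$\lambda$, apply the same conclusion to the null vectors of
$F(\rho z,\rho\zeta)$. It gives~(\ref{slope}), because $T>1$ and $Z_*<1$.
Since $F_\xi\ge0$ by~(\ref{pos}), we obtain~(\ref{real}) as before. This
completes the proof of Theorem~\ref{fine}.

\subsection{The swinging mode}

It remains to show that stable stripes have $\delta\ge6Z/5$. For $|a_0|<1/2$
this follows from $\delta\ge D-o(L)$. So let $a_0\ge1/2$, that is,
$\alpha_+\ge3/4$. A sequence of counterexamples would satisfy~(\ref{regime})
with $1\le T\le6/5$, by Lemma~\ref{nec}. We show that Eq.~(\ref{disp}) then
has an unstable root.

For $\xi=\pi$ and $r=0$, the vector $(1,-1)$ is an eigenvector of ${\sf N}$
and ${\sf R}$. The corresponding factor of Eq.~(\ref{disp}) gives
\begin{equation}
\frac{m^2Ts}{24}-\frac m2+\frac1{{\cal N}}=0\,,\qquad
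{\cal N}=\kappa\coth\frac{\alpha_-\kappa}2+\kappa\tanh\frac{\alpha_+\kappa}2\,,
\label{swing}
\end{equation}
with $\kappa^2=s$. In partial fractions,
\[
{\cal N}=\frac2{\alpha_-}
+\sum_{j=2,4,\dots}\frac{4\alpha_-s}{\alpha_-^2s+j^2\pi^2}
+\sum_{j=1,3,\dots}\frac{4\alpha_+s}{\alpha_+^2s+j^2\pi^2}\,.
\]
The left side of~(\ref{swing}) equals $\alpha_-^2/2>0$ at $s=0$, and
$1/{\cal N}\to0$ as $s\to+\infty$. So there is a positive root for small $T$.
For $\re s\ge0$ we have $\re{\cal N}\ge2/\alpha_-$, so such roots are bounded
locally in $T>0$. They can leave the right half plane only at $s=i\Omega$ with
$\Omega\ne0$.

At such a point $\re(1/{\cal N})=m/2$, which implies
$|{\cal N}|\le2/m=2/\alpha_-+2/\alpha_+$. Put $\omega=\alpha_+^2\Omega/\pi^2$.
All the fractions have nonnegative real parts, so the term $j=1$ gives
$4\omega^2/(1+\omega^2)\le2$, or $\omega^2\le1$. The imaginary part
of~(\ref{swing}) now yields
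\[
T=\frac{24\im{\cal N}}{m^2\Omega|{\cal N}|^2}\ge\frac{6\im{\cal N}}\Omega
\ge\frac{24\alpha_+}{\pi^2}\sum_{j\ \rm odd}\frac{j^2}{1+j^4}
\ge\frac{18}{\pi^2}\left(\frac12+\frac9{82}+\frac{25}{626}
+\frac{49}{2402}\right)>1.22\,.
\]
An unstable root therefore exists for every $T\le6/5$, and the first
subsection shows that the stripe is unstable. This completes the proof of
Theorem~\ref{main}(b).

\begin{thebibliography}{99}
\bibitem{RW} X. Ren and J. Wei, SIAM J. Math. Anal. {\bf 35}, 1 (2003).
\bibitem{Mu02} C. B. Muratov, Phys. Rev. E {\bf 66}, 066108 (2002).
\bibitem{ACC} E. Acerbi, C.-N. Chen, and Y.-S. Choi, SIAM J. Math. Anal.
{\bf 54}, 558 (2022).
\bibitem{NM} Y. Nishiura and M. Mimura, SIAM J. Appl. Math. {\bf 49}, 481 (1989).
\bibitem{OIT} T. Ohta, A. Ito, and A. Tetsuka, Phys. Rev. A {\bf 42}, 3225 (1990).
\bibitem{Mu97} C. B. Muratov, Phys. Rev. E {\bf 55}, 1463 (1997); equation
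numbers refer to arXiv:patt-sol/9608005.
\bibitem{KEW} T. Kolokolnikov, T. Erneux, and J. Wei, Physica D {\bf 214}, 63
(2006).
\bibitem{MK} R. McKay and T. Kolokolnikov, Discrete Contin. Dyn. Syst. B
{\bf 17}, 191 (2012).
\bibitem{Os} V. V. Osipov, Physica D {\bf 93}, 143 (1996).
\bibitem{RDR} B. de Rijk, A. Doelman, and J. D. M. Rademacher, SIAM J. Math.
Anal. {\bf 48}, 61 (2016).
\bibitem{HMP} A. Hagberg, E. Meron, and T. Passot, Phys. Rev. E {\bf 61}, 6471
(2000); arXiv:nlin/0003056.
\bibitem{CN} M. C. Cross and A. C. Newell, Physica D {\bf 10}, 299 (1984).
\bibitem{KY} M. Kuwamura and E. Yanagida, Physica D {\bf 175}, 185 (2003).
\bibitem{Ya} E. Yanagida, J. Differential Equations {\bf 179}, 311 (2002).
\bibitem{NF} Y. Nishiura and H. Fujii, SIAM J. Math. Anal. {\bf 18}, 1726 (1987).
\bibitem{CP} J. Carr and R. L. Pego, Comm. Pure Appl. Math. {\bf 42}, 523 (1989).
\bibitem{RS} J. D. M. Rademacher and A. Scheel, Int. J. Bifurcation Chaos
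{\bf 17}, 2679 (2007).
\end{thebibliography}

\end{document}
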